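\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Fourier dimension of microcanonical cascades]{A short proof of the Fourier dimension formula for microcanonical cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Chen, Han, Qiu and Wang for the Fourier dimension of a dyadic microcanonical cascade. It consists of one moment recursion, one exponential supermartingale and Plancherel's theorem. It also gives decay at the critical exponent, up to a logarithm.
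\end{abstract}

\subjclass[2020]{Primary 60G57, 42A61; Secondary 60G42}
\keywords{Microcanonical cascades; Fourier dimension; Haar series; Exponential supermartingales}
\maketitle

\section{Introduction}

Multiplicative cascades are random measures which Mandelbrot proposed as models of turbulence. In the microcanonical model, each dyadic interval shares its mass at random between its two halves, and no mass is created or lost. The same construction appears in the work of Dubins and Freedman \cite{DF} on random distribution functions.

Mandelbrot \cite{M76} and later Kahane \cite{K93} asked how fast the Fourier transform of a cascade decays. For canonical cascades, the answer was found independently by Chen, Han, Qiu and Wang \cite{CHQW24} and by Chen, Li and Suomala \cite{CLS}. The microcanonical case is the main theorem of \cite{CHQW25}. The purpose of this note is to give a simpler proof of that theorem, using no result from the theory of cascades or of branching random walks.

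\subsection{Statement of the main result}

Let $W=(W_0,W_1)$ be a random vector such that
\[
W_0,W_1>0 \text{ and } W_0+W_1=1 \text{ a.s.},\qquad \E[W_0]=\E[W_1]=1/2,\qquad W_0\not\equiv 1/2.
\]
Let $\mu_\infty$ be the cascade measure generated by $W$ (see \S\ref{sec-cascade}). Write
\[
\widehat\mu_\infty(\zeta)=\int_{[0,1]} e^{2\pi i t\zeta}\,d\mu_\infty(t),\qquad \zeta\in\R,
\]
and let $\dim_F(\mu_\infty)$ be the supremum of those $D\in[0,1]$ for which $|\widehat\mu_\infty(\zeta)|^2=O(|\zeta|^{-D})$ as $|\zeta|\to\infty$. Put
\[
D_F:=-\log_2\E[W_0^2+W_1^2]\in(0,1).
\]

\begin{theorem}[{\cite[Theorem 1.1]{CHQW25}}]\label{main-thm}
With probability one, $\dim_F(\mu_\infty)=D_F$.
\end{theorem}

\subsection{Discussion of earlier proofs}

In \cite{CHQW25}, the lower bound comes from Pisier's martingale type inequality in $\ell^q$. The upper bound comes from a central limit theorem for $\widehat\mu_\infty(2^n)$. This in turn uses an entropy inequality proved by interpolation, Biggins' martingale convergence theorem, and the speed of the leftmost particle of a branching random walk. It is remarked there that the upper bound also follows from Molchan's formula for the correlation dimension \cite{Mol}.

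The closest earlier argument, and the simplest we know of, is that of Chen, Li and Suomala \cite{CLS}, which builds on \cite{SS}. Ryou and Suomala \cite{RS} carry it out for dependent weights with all moments finite, a class containing ours. In \cite{CLS}, each increment $\widehat\mu_{n+1}-\widehat\mu_n$ is bounded on its own net of frequencies $|\zeta|\le 2^{n+1}$ by a concentration inequality. A periodicity identity handles higher frequencies, and the bounds are then summed over $n$. The upper bound is imported from multifractal analysis. The formula so obtained has two regimes, and one must still check which of them applies to $W$. A longer argument under minimal integrability is given by Cai, Cheng, Fang, Li, Qu and Xiao \cite{CCFLQX}.

We shorten both halves. For the lower bound, we add up the variance bounds of all generations first and apply concentration once, to $\widehat\mu_\infty$ itself. This removes the separate nets and exceptional events for each generation, the periodicity argument, and the loss of an $\varepsilon$ in the exponent. For the upper bound, the single inequality \eqref{eq-recursion} replaces both the entropy inequality and the theorems of Biggins and Molchan. These savings use the boundedness of the weights and the identity $W_0+W_1=1$. We do not recover the more general results above, nor the central limit theorem.

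\begin{remark*}
The individual tools are known. The moment recursion and the zero-one law in \S\ref{sec-squares} follow Kahane and Peyri\`ere \cite{KP}; see also \cite{H} and \cite[Lemma 2.1]{RS}. The comparison of second and third moments which closes the recursion was observed in \cite[Lemma 3.2]{CHQW25}; here it is read off from Bernoulli's inequality. The supermartingale in \S\ref{sec-decay} is that of Hoeffding and Azuma \cite{Hoe,Az}, with the random variance kept in the exponent as in \cite{PKL}. Martingale estimates running across scales are also used, for curved supports, in \cite{CCFLQX,OV}. Section~\ref{sec-opt} is a form of the usual comparison between Fourier and correlation dimensions.
\end{remark*}

\subsection{Outline of the proof of Theorem \ref{main-thm}}

Both bounds are deduced from the size of $S_n$, the sum of the squared masses in generation $n$.

\medskip
\noindent\emph{Step 1. The square sums.} Almost surely, $2^{nD_F}S_n$ has a finite and positive limit.

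\medskip
\noindent\emph{Step 2. Finiteness of the limit gives decay.}

\begin{proposition}\label{prop-decay}
Almost surely, $|\widehat\mu_\infty(\zeta)|^2=O(|\zeta|^{-D_F}\log|\zeta|)$ as $|\zeta|\to\infty$.
\end{proposition}

\noindent\emph{Step 3. Positivity of the limit forbids a better exponent.}

\begin{proposition}\label{prop-opt}
Almost surely, $\limsup_{|\zeta|\to\infty}|\zeta|^{D_F}|\widehat\mu_\infty(\zeta)|^2>0$.
\end{proposition}

\subsection{Organization of the paper}

The cascade is constructed in \S\ref{sec-pre}. The three steps occupy \S\ref{sec-squares}, \S\ref{sec-decay} and \S\ref{sec-opt}, and they are combined in \S\ref{sec-main}.

\section{Preliminaries}\label{sec-pre}

\subsection{Microcanonical cascades}\label{sec-cascade}

Let $u$ range over the finite words in $\{0,1\}$, and let $|u|$ be the length of $u$. Put $I_\varnothing=[0,1]$, and let $I_{u0}$ and $I_{u1}$ be the closed left and right halves of $I_u$. Given independent copies $W(u)$ of $W$, define
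\[
p_\varnothing=1,\qquad p_{uj}=p_uW_j(u)\quad(j=0,1),\qquad
\mu_n(dt)=\sum_{|u|=n}2^np_u\one_{I_u}(t)\,dt.
\]
Since $W_0+W_1=1$, we have $\mu_n(I_u)=p_u$ for all $n\ge|u|$. Hence $\int f\,d\mu_n$ is a Cauchy sequence for every continuous $f$ on $[0,1]$, and $\mu_n$ converges weakly to a probability measure $\mu_\infty$. In particular $\widehat\mu_n\to\widehat\mu_\infty$ pointwise and, as $I_u$ is closed,
\begin{equation}\label{eq-mass}
\mu_\infty(I_u)\ge p_u.
\end{equation}

\subsection{Notation}

Let $\F_n=\sigma(W(u):|u|<n)$ and $c=\E[W_0W_1]\in(0,1/4)$. From $W_0+W_1=1$ we get
\begin{equation}\label{eq-moments}
\E[W_0^2+W_1^2]=1-2c,\qquad \E[W_0^3+W_1^3]=1-3c,\qquad \E[W_0^2W_1+W_0W_1^2]=c.
\end{equation}
Thus $2^{-D_F}=1-2c$. Finally, set
\[
S_n=\sum_{|u|=n}p_u^2,\qquad M_n=2^{nD_F}S_n.
\]

\section{The square sums}\label{sec-squares}

\begin{lemma}\label{lem-squares}
Almost surely, $M_n$ converges to a limit $M_\infty\in(0,\infty)$.
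\end{lemma}

\begin{proof}
Since $\E[S_{n+1}\mid\F_n]=(1-2c)S_n$, the sequence $(M_n)$ is a positive martingale of mean one. So it has a finite limit $M_\infty$ almost surely. Splitting the words according to their first letter gives
\begin{equation}\label{eq-split}
(1-2c)M_{n+1}=W_0^2M_n'+W_1^2M_n'',
\end{equation}
where $W=W(\varnothing)$, $(M_n')$ and $(M_n'')$ are independent, and the last two are copies of $(M_n)$.

Apply the inequality $(x+y)^{3/2}\le(x+y)(\sqrt x+\sqrt y)$ to the right-hand side of \eqref{eq-split}, expand, and take expectations. Using \eqref{eq-moments}, $\E[M_n]=1$ and $\E[\sqrt{M_n}]\le1$, we obtain
\begin{equation}\label{eq-recursion}
(1-2c)^{3/2}\,\E\big[M_{n+1}^{3/2}\big]\le(1-3c)\,\E\big[M_n^{3/2}\big]+c.
\end{equation}
By Bernoulli's inequality, $(1-2c)^{3/2}>1-3c>0$, so $\E[M_n^{3/2}]$ is bounded. Therefore $(M_n)$ is uniformly integrable, $\E[M_\infty]=1$, and $q:=\PP(M_\infty=0)<1$.

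Now let $n\to\infty$ in \eqref{eq-split}. As $W_0,W_1>0$, the limit $M_\infty$ vanishes exactly when both $M_\infty'$ and $M_\infty''$ do. Hence $q=q^2$, and so $q=0$.
\end{proof}

\section{Polynomial Fourier decay}\label{sec-decay}

Define
\[
K=\frac1{2c}\sup_{n\ge0}M_n,\qquad
\Delta(\zeta)=\zeta^{D_F/2}\big(\widehat\mu_\infty(\zeta)-\widehat\mu_0(\zeta)\big)\quad(\zeta\ge1).
\]
The random variable $K$ is almost surely finite by Lemma~\ref{lem-squares}.

\begin{lemma}\label{lem-exp}
For every $\zeta\ge1$ and $z\in\C$,
\[
\E\Big[\exp\big(\re(z\Delta(\zeta))-K|z|^2\big)\Big]\le1.
\]
\end{lemma}

\begin{proof}
Consider the Haar functions $h_u=2^{|u|}(\one_{I_{u0}}-\one_{I_{u1}})$ and the independent centered variables $\epsilon_u=W_0(u)-W_1(u)\in[-1,1]$. The density of $\mu_{n+1}-\mu_n$ is $\sum_{|u|=n}p_u\epsilon_uh_u$. Hence
\begin{equation}\label{eq-haar}
\re(z\Delta(\zeta))=\lim_{N\to\infty}\sum_{|u|<N}b_u\epsilon_u,
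\qquad\text{where } b_u=\zeta^{D_F/2}\,p_u\re\big(z\widehat h_u(\zeta)\big).
\end{equation}
We have $\|h_u\|_{L^1}=1$, and $|\widehat{\one_J}(\zeta)|\le1/(\pi\zeta)$ for every bounded interval $J$. So $|\widehat h_u(\zeta)|\le\min(1,2^{|u|}/\zeta)$. Since $S_n\le2cK\,2^{-nD_F}$, summing two geometric series gives
\begin{equation}\label{eq-variance}
\begin{split}
\frac12\sum_ub_u^2
&\le cK|z|^2\Big(\sum_{2^n\le\zeta}(2^n/\zeta)^{2-D_F}+\sum_{2^n>\zeta}(2^n/\zeta)^{-D_F}\Big)\\
&\le cK|z|^2\Big(2+\frac1{2c}\Big)\le K|z|^2.
\end{split}
\end{equation}

For real $b$, convexity gives $e^{b\epsilon_u}\le\cosh b+\epsilon_u\sinh b$, so that $\E[e^{b\epsilon_u}]\le\cosh b\le e^{b^2/2}$. For $|u|=n$, the $b_u$ are $\F_n$-measurable, while the $\epsilon_u$ are independent of each other and of $\F_n$. Conditioning successively on $\F_{N-1},\dots,\F_0$, we get
\[
\E\Big[\exp\sum_{|u|<N}\big(b_u\epsilon_u-b_u^2/2\big)\Big]\le1.
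\]
Let $N\to\infty$ and use Fatou's lemma, \eqref{eq-haar} and \eqref{eq-variance}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-decay}]
Let $k\ge2$ be an integer and $\omega\in\{\pm1,\pm i\}$. Apply Lemma~\ref{lem-exp} with $\zeta=\sqrt k$ and $z=\omega\sqrt{\log k}$. Markov's inequality yields
\[
\PP\Big(\re\big(\omega\Delta(\sqrt k)\big)>(K+2)\sqrt{\log k}\Big)\le k^{-2}.
\]
By the Borel--Cantelli lemma, $\Delta(\sqrt k)=O(\sqrt{\log k})$ almost surely.

Given a large real $\zeta$, let $k=\lfloor\zeta^2\rfloor$, so that $0\le\zeta-\sqrt k\le1/\zeta$. The function $\widehat\mu_\infty$ is $2\pi$-Lipschitz, and $|\widehat\mu_0(\sqrt k)|\le1/\sqrt k$. Therefore
\[
|\widehat\mu_\infty(-\zeta)|=|\widehat\mu_\infty(\zeta)|
\le k^{-D_F/4}|\Delta(\sqrt k)|+\frac1{\sqrt k}+\frac{2\pi}{\zeta}
=O\big(\zeta^{-D_F/2}\sqrt{\log\zeta}\big).\qedhere
\]
\end{proof}

\section{Optimality of the exponent}\label{sec-opt}

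\begin{proof}[Proof of Proposition \ref{prop-opt}]
Put $\Phi(\zeta)=|\zeta|^{D_F}|\widehat\mu_\infty(\zeta)|^2$ and $g_n=\mu_\infty*\one_{[-2^{-n},2^{-n}]}$. By \eqref{eq-mass}, we have $g_n\ge p_u$ on $I_u$ whenever $|u|=n$, so $S_n\le2^n\int g_n^2$. Also
\[
\widehat g_n(\zeta)=\widehat\mu_\infty(\zeta)\,\frac{\sin(2\pi2^{-n}\zeta)}{\pi\zeta}.
\]
Plancherel's theorem and the substitution $\zeta=2^n\eta$ give
\[
M_n\le\int_\R\Phi(2^n\eta)\,\frac{\sin^2(2\pi\eta)}{\pi^2|\eta|^{2+D_F}}\,d\eta.
\]
The last fraction is integrable because $0<D_F<1$. On the event that $\Phi$ tends to $0$ at infinity, the continuous function $\Phi$ is bounded, and dominated convergence gives $M_n\to0$. By Lemma~\ref{lem-squares}, this event has probability zero.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-main}

Work on the event of probability one where both propositions hold. The estimate $|\widehat\mu_\infty(\zeta)|^2=O(|\zeta|^{-D})$ is true for every $D<D_F$ by Proposition~\ref{prop-decay}, and false for every $D>D_F$ by Proposition~\ref{prop-opt}. Hence $\dim_F(\mu_\infty)=D_F$. \qed

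\begin{thebibliography}{99}

\bibitem{Az} K. Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. 19 (1967), 357--367.

\bibitem{CCFLQX} Y. Cai, G. Cheng, X. Fang, M. Li, H. Qu and C. Xiao, \emph{Exact Fourier dimensions of dyadic Mandelbrot cascades under minimal integrability}, arXiv:2606.08683.

\bibitem{CLS} C. Chen, B. Li and V. Suomala, \emph{Fourier dimension of Mandelbrot multiplicative cascades}, arXiv:2409.13455.

\bibitem{CHQW24} X. Chen, Y. Han, Y. Qiu and Z. Wang, \emph{Harmonic analysis of Mandelbrot cascades -- in the context of vector-valued martingales}, arXiv:2409.13164.

\bibitem{CHQW25} X. Chen, Y. Han, Y. Qiu and Z. Wang, \emph{Microcanonical cascades and random homeomorphisms}, arXiv:2505.16405.

\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, \emph{Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws}, Ann. Probab. 32 (2004), 1902--1933.

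\bibitem{DF} L. E. Dubins and D. A. Freedman, \emph{Random distribution functions}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 1, 1967, 183--214.

\bibitem{H} Y. Heurteaux, \emph{An introduction to Mandelbrot cascades}, arXiv:1408.6944.

\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{K93} J.-P. Kahane, \emph{Fractals and random measures}, Bull. Sci. Math. 117 (1993), 153--159.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. 22 (1976), 131--145.

\bibitem{M76} B. B. Mandelbrot, \emph{Intermittent turbulence and fractal dimension: kurtosis and the spectral exponent $5/3+B$}, in: Turbulence and Navier--Stokes Equations, Lecture Notes in Math. 565, Springer, 1976, 121--145.

\bibitem{Mol} G. M. Molchan, \emph{Scaling exponents and multifractal dimensions for independent random cascades}, Comm. Math. Phys. 179 (1996), 681--702.

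\bibitem{OV} M.-A. Orsoni and W. Verreault, \emph{Fourier decay of Gaussian multiplicative chaos and boundary geometry}, arXiv:2609.11761.

\bibitem{RS} D. Ryou and V. Suomala, \emph{Fourier dimension of Mandelbrot cascades on planar curves}, arXiv:2603.25615.

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. 251 (2018), no. 1195.

\end{thebibliography}
\end{document}
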